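\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LL}{{\cal L}^\dagger}

\begin{document}

\begin{center}
{\Large\bf Exact Non-classicality Thresholds and Dissipative Generation of Superpositions of Negative Binomial States}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

We determine exactly when a superposition of two negative binomial states of index $M$ and amplitude $\eta$ is antibunched, to any order, and when it is squeezed. Squeezing fails on at most one interval of $\eta$ and becomes perfect as $\eta\to1$, which corrects an earlier numerical conclusion. The ladder operator that annihilates the even and odd states, and its $d$-photon extension, admit a Lyapunov operator whose decay rate is independent of $\eta$. Used as a jump operator, it drives every initial state to the span of $d$ negative binomial states at the rate $d!$ when $d\ge2$ and $M\ge d^2-d+1$. No larger rate holds for all $\eta$. For every $M$, the even and odd states are generated deterministically from the zero- and one-photon states, in a time logarithmic in the mean photon number.

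\section{Introduction}

Since the binomial states were proposed [1], many field states have been built on classical counting distributions. Among them are the negative binomial states (NBSs) [2,3],
\begin{equation}
|z;M\rangle=(1-|z|^2)^{M/2}\sum_{n=0}^\infty\sqrt{b_n}\,z^n|n\rangle,\qquad b_n=\frac{(M)_n}{n!},
\end{equation}
where $|z|<1$, $M$ is a positive integer and $(M)_n=M(M+1)\cdots(M+n-1)$. Fu and Sasaki identified them as su(1,1) coherent states and found strong squeezing [4]. For $M=1$ they are the coherent phase states, whose squeezing at large photon number is analysed in [5]. Even and odd NBSs were considered in [6].

Wang and Fu [7] introduced superpositions of two NBSs with an arbitrary relative phase. They read sub-Poissonian statistics and squeezing from plots at $M=30$ and $M=50$, and showed that the even and odd NBSs obey one two-photon eigenvalue equation. Both of their generation schemes need an NBS as input, and the one that yields the even and odd states needs post-selection.

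An eigenvalue equation suggests another route, in which the state is a dark state of an engineered reservoir [8--10]. For the jump operator $L=a^d-\alpha^d$, Azouit, Sarlette and Rouchon [11] proved convergence to the cat states at the rate $d!$. Their Lyapunov operator is $L^\dagger L$, and their proof uses the fact that $[L,L^\dagger]$ is positive and independent of $\alpha$. The commutator depends on the drive once the drive depends on the photon number, as it does for NBSs. Rojkov et al.\ [12] studied such nonlinear reservoirs and estimated their confinement rates by linearization. We know of no global convergence estimate for them.

In this paper we first obtain the complete regions of antibunching and squeezing for the states of [7]. We then construct a weighted Lyapunov operator for $d$-photon nonlinear coherent states, from whose decay rate the drive cancels exactly. With it we prove that superpositions of NBSs are generated by dissipation alone, at a rate uniform in their amplitude.

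\section{Normalization and moments of the superpositions}

A rotation $e^{i\theta N}$, with $N=a^\dagger a$, makes the amplitude real, so we take $z=\eta\in(0,1)$. We use the abbreviations
\begin{equation}
x=\eta^2,\qquad r=\frac{1-x}{1+x},\qquad y=r^{-M},\qquad s=-\cos\phi .
\end{equation}
The normalized superposition of $|\eta;M\rangle$ and $e^{i\phi}|-\eta;M\rangle$ is
\begin{equation}\label{state}
|\phi,\eta,M\rangle=\frac1{\sqrt{2Z}}\sum_n\sqrt{b_n}\,\eta^n[1+e^{i\phi}(-1)^n]|n\rangle,\qquad Z=\frac{y-s}{(1+x)^M}.
\end{equation}
The even and odd NBSs have $s=-1$ and $s=1$. The photon distribution is $b_nx^n[1-s(-1)^n]/Z$, and the binomial series gives its factorial moments
\begin{equation}\label{mom}
\mu_k=\langle a^{\dagger k}a^k\rangle=(M)_k\Big(\frac{x}{1-x}\Big)^k\,\frac{1-(-1)^ks\,r^{M+k}}{1-s\,r^M}.
\end{equation}

We shall also need superpositions of the $d$ states $|\eta\omega^k;M\rangle$, where $\omega=e^{2\pi i/d}$ and $d\ge2$. Their span has the orthonormal basis
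\begin{equation}
|\Psi_j\rangle\propto\sum_{k=0}^\infty\sqrt{b_{j+kd}}\;\eta^{kd}|j+kd\rangle,\qquad j=0,\dots,d-1,
\end{equation}
which also makes sense at $\eta=0$. We write $P$ for the projector onto this span. For $d=2$, $|\Psi_0\rangle$ and $|\Psi_1\rangle$ are the even and odd NBSs.

\section{Exact thresholds of the non-classical properties}

A state is antibunched to order $k\ge1$ when $\Lambda_k=\mu_{k+1}\mu_{k-1}/\mu_k^2<1$ [13]. Mandel's parameter is $Q=\mu_1(\Lambda_1-1)$, so order one means sub-Poissonian statistics. With $m=M+k$ and $\sigma=(-1)^k\cos\phi$, Eq.~(\ref{mom}) gives
\begin{equation}
\Lambda_k=\frac m{m-1}\,\frac{(1-\sigma r^{m-1})(1-\sigma r^{m+1})}{(1+\sigma r^m)^2}.
\end{equation}
If $\sigma\le0$, then $\Lambda_k>1$. If $\sigma>0$, then $\Lambda_k$ increases strictly with $\eta$, from $\frac m{m-1}\big(\frac{1-\sigma}{1+\sigma}\big)^2$ to $\frac m{m-1}$. Therefore {\em antibunching of order $k$ occurs for some $\eta$ if and only if}
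\begin{equation}\label{anti}
(-1)^k\cos\phi>\big(\sqrt{M+k}-\sqrt{M+k-1}\big)^2,
\end{equation}
{\em and it then occurs exactly on an interval $0<\eta<\eta_k$ with $\eta_k<1$.}

The equation $\Lambda_1=1$ reads $y/s+sr^2/y=M(1+r)^2+1+r^2$. It forces $y\le4M+2$. Since $\ln y=2M\,{\rm artanh}\,x$, it follows that $x=O(\ln M/M)$ and $r\to1$ as $M\to\infty$. Thus, for fixed $s>0$,
\begin{equation}
M\eta_1^2=\tfrac12\ln(4Ms)+o(1).
\end{equation}

We turn to the quadratures $X_1=(a+a^\dagger)/2$ and $X_2=(a-a^\dagger)/2i$. Put
\begin{equation}
h_n=\sqrt{(M+n)(M+n+1)}-(M+n),\qquad G=(1+x)^M\sum_nb_n\sqrt{M+n}\,(-x)^n .
\end{equation}
The sequence $h_n$ increases from $h_0>0$ to $1/2$. Let $\bar h$ be its mean in the state (\ref{state}). Eqs.~(\ref{state}) and (\ref{mom}) give
\begin{gather}
\langle a\rangle=-\frac{i\eta G\sin\phi}{y-s},\qquad \langle a^2\rangle=x\langle M+N\rangle+x\bar h,\\
\langle N\rangle-x\langle M+N\rangle=\frac{2sMx}{(1+x)(y-s)} .
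\end{gather}
As $\langle a\rangle$ is imaginary and $\langle a^2\rangle$ is positive, $X_1$ and $X_2$ are the principal quadratures, and $X_1$ is never squeezed. For $X_2$ we find
\begin{gather}
\langle\Delta X_2^2\rangle=\frac14-\frac{x\,S}{2(1+x)(y-s)},\label{var}\\
S=(1+x)(y-s)\bar h+\frac{2(1-s^2)(1+x)G^2}{y-s}-2sM .\label{S}
\end{gather}
The state is squeezed exactly when $S>0$. This always holds for $s\le0$, so let $0<s\le1$.

The alternating series $G$ can be written as a positive integral. Use $b_n(M+n)=M(M+1)_n/n!$ and $(M+n)^{-1/2}=\pi^{-1/2}\int_0^\infty\xi^{-1/2}e^{-(M+n)\xi}d\xi$. Summing over $n$ and substituting $e^\xi+x=(1+x)e^\tau$, we obtain
\begin{equation}\label{Gint}
G=\frac M{\sqrt\pi}\int_0^\infty\frac{e^{-M\tau}\,d\tau}{\sqrt{\ln[1+(1+x)(e^\tau-1)]}} .
\end{equation}
The logarithm is increasing and concave in $x$, so $G$ is positive, decreasing and convex. The logarithm also lies between $\tau$ and $(1+x)\tau$, so
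\begin{equation}\label{Gb}
\frac M{1+x}\le G^2\le M .
\end{equation}

The first term of Eq.~(\ref{S}) equals
\begin{equation}\label{first}
(1+x)^{M+1}\sum_nb_nh_n[1-s(-1)^n]x^n .
\end{equation}
This is a power series with non-negative coefficients, and it is strictly convex. The second term equals
\begin{equation}
2(1-s^2)\sum_{j=1}^\infty s^{j-1}\,G^2\,(1-x)^{jM}(1+x)^{1-jM}.
\end{equation}
Each summand is a product of non-negative, non-increasing convex functions, and is therefore convex. Hence $S$ is strictly convex on $0\le x<1$, and it tends to infinity as $x\to1$. For $s<1$ it starts from $S(0)=(1-s)h_0+2M>0$. For $s=1$ it increases from $-2M$.

At fixed $x>0$, the ratio $S/s$ decreases strictly with $s$. This is clear for the term (\ref{first}), and the derivative of $(1-s^2)/[s(y-s)]$ has the sign of $2s-(1+s^2)y<0$. The sets $\{x:S\le0\}$ are thus nested intervals. Let $s_*$ be the infimum of those $s$ for which this set is non-empty. By continuity at $s=1$, we have $s_*<1$.

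To locate $s_*$, put $u=y-s$. From Eq.~(\ref{Gb}) and $h_0\le\bar h<1/2$,
\begin{equation}\label{two}
h_0u+\frac{2(1-s^2)M}u\le S+2sM<(1+x)\Big[\frac u2+\frac{2(1-s^2)M}u\Big].
\end{equation}
The left side is at least $2\sqrt{2h_0M(1-s^2)}$. On the right we choose $x$ so that $u=2\sqrt M$, and then $2Mx\le\ln(2\sqrt M+1)$. These two estimates give
\begin{equation}\label{sstar}
\sqrt{\frac{2h_0}{M+2h_0}}\le s_*\le\frac1{\sqrt M}\Big[1+\frac{\ln(2\sqrt M+1)}{2M}\Big].
\end{equation}
In particular $\sqrt M\,s_*\to1$. We have obtained the following classification.

{\em If $-\cos\phi<s_*$, the state is squeezed for all $0<\eta<1$. If $s_*\le-\cos\phi<1$, it is squeezed except on one interval $[\eta_-,\eta_+]\subset(0,1)$, which is a single point when $-\cos\phi=s_*$. The odd NBS is squeezed exactly for $\eta$ above a threshold $\eta_+\in(0,1)$.}

For fixed $s>0$ and large $M$, Eq.~(\ref{two}) confines the zeros of $S$ to $u\le2M/h_0$, where $x=O(\ln M/M)$. There the two bounds agree up to a factor $1+o(1)$, and $S<0$ at $u=\sqrt M$. The larger zero therefore has $u\sim4Ms$, and for $s<1$ the smaller has $u\to(1-s^2)/s$. Hence
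\begin{equation}
M\eta_-^2\to\tfrac12\ln(1/s),\qquad M\eta_+^2=\tfrac12\ln(4Ms)+o(1).
\end{equation}
To this accuracy, squeezing returns just where the sub-Poissonian statistics end.

Finally let $\eta\to1$ at fixed $M$ and $\phi$. Since $1/(y-s)=O((1-x)^M)$, Eq.~(\ref{var}) becomes
\begin{equation}
\langle\Delta X_2^2\rangle=\frac{1-x}4+\frac x2\Big(\frac12-\bar h\Big)+O((1-x)^M).
\end{equation}
For large $n$, $b_n(\frac12-h_n)\sim n^{M-2}/[8(M-1)!]$. Apply the Abelian theorem for power series to even and odd $n$ separately. It gives $\frac12-\bar h\sim(1-x)/[8(M-1)]$ for $M\ge2$, and $\frac12-\bar h\sim-\frac18(1-x)\ln(1-x)$ for $M=1$. Thus, {\em for every $\phi$,}
\begin{equation}\label{perfect}
\langle\Delta X_2^2\rangle\sim
\begin{cases}\dfrac{4M-3}{16(M-1)}\,(1-\eta^2),&M\ge2,\\[3mm]
\dfrac{1-\eta^2}{16}\,\ln\dfrac1{1-\eta^2},&M=1.\end{cases}
\end{equation}
The variance tends to zero. The disappearance of squeezing at large $\eta$, inferred in [7] from its Fig.~2, does not occur.

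\section{Ladder operator formalism and a Lyapunov operator}

The operator $A=(M+N)^{-1/2}a$ has norm one and satisfies $A|z;M\rangle=z|z;M\rangle$. Put $\zeta=\eta^d$, $g_n=\sqrt{(M+n)_d}$ and
\begin{equation}\label{L}
L=a^d-\zeta g(N)=g(N)\,T,\qquad T=A^d-\zeta .
\end{equation}
The equation $L|\psi\rangle=0$ is a recurrence of step $d$, and its solutions form the range of $P$. For $d=2$ it is the eigenvalue equation of [7]. For general $d$ it defines multiphoton nonlinear coherent states of a familiar kind [14]. Our aim is to control the states that do not satisfy it.

We first work with a general ladder operator
\begin{equation}
L=B-\zeta g(N),\qquad B=\sum_nl_n|n\rangle\langle n+d|,
\end{equation}
where $l_n$ and $g_n$ are arbitrary positive sequences and $\zeta$ is real. Here $l_n^2$ is the structure function of the deformed oscillator algebra generated by $B$, $B^\dagger$ and $N$. Terms with a negative index are understood to vanish. In this section, relations involving unbounded operators are meant on finite combinations of Fock states.

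Let $\LL(X)=L^\dagger XL-\frac12\{L^\dagger L,X\}$. We insert a positive weight $w(N)$ into the Lyapunov operator of [11]:
\begin{equation}
V=L^\dagger w(N)L,\qquad \LL(V)=-L^\dagger JL,\qquad J=\tfrac12\{LL^\dagger,w\}-L^\dagger wL .
\end{equation}
The terms in $\zeta^2$ cancel in $J$. Its only non-zero matrix elements are
\begin{align}
J_{nn}&=l_n^2w_n-l_{n-d}^2w_{n-d},\\
J_{n,n+d}=J_{n+d,n}&=-\zeta l_n\big[\tfrac12g_{n+d}(w_n+w_{n+d})-g_nw_n\big].\label{off}
\end{align}
Suppose that $R_n=g_{n+d}/g_n<2$ for all $n$, and choose
\begin{equation}\label{w}
w_{n+d}=(2/R_n-1)\,w_n .
\end{equation}
Then the elements (\ref{off}) vanish. {\em With this weight $J$ is diagonal and independent of the drive, and for every $\zeta$}
\begin{equation}\label{lyap}
\LL(V)\le-\gamma V,\qquad \gamma=\inf_n\Big(l_n^2-l_{n-d}^2\frac{w_{n-d}}{w_n}\Big).
\end{equation}
For constant $g$ and $B=a^d$, this is the estimate of [11].

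We now return to Eq.~(\ref{L}), where $l_n^2=(n+1)_d$, and assume
\begin{equation}\label{cond}
d\ge2,\qquad M\ge d^2-d+1 .
\end{equation}
From $R_n^2=\prod_{j=0}^{d-1}[1+d/(M+n+j)]$ and Bernoulli's inequality,
\begin{equation}
\frac1{R_n}\ge\Big(1-\frac d{M+n+d}\Big)^{d/2}\ge1-\frac{d^2}{2(n+1+d^2)} .
\end{equation}
Thus $1<R_n<2$, the weight is bounded, and $w_n/w_{n+d}\le1+d^2/(n+1)$. Normal ordering of $a^da^{\dagger d}$ gives
\begin{equation}
l_{n+d}^2=\sum_{k=0}^d\binom dk^2k!\,\frac{(n+d)!}{(n+k)!}\ \ge\ l_n^2\Big(1+\frac{d^2}{n+1}\Big)+d!,
\end{equation}
where we kept the terms $k=0,1,d$. Also $l_n^2\ge d!$ for $n<d$, with equality at $n=0$. Hence $\gamma=d!$.

Write $V=T^\dagger v(N)T$ with $v_n=g_n^2w_n$, and normalize by $v_0=\dots=v_{d-1}=1$. Eq.~(\ref{w}) gives $v_{n+d}/v_n=1-(R_n-1)^2$. Since $R_n-1=O(1/n)$, the products of these ratios converge to positive limits. Therefore
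\begin{equation}\label{v}
1/\kappa\le v_n\le1
\end{equation}
with a finite $\kappa$ that depends only on $M$ and $d$. In particular $V$ is bounded. For $d=2$ we have $R_n-1\le2/(M+n)$, and the product telescopes to give $\kappa\le M/(M-2)\le3$.

For $d=2$, condition (\ref{cond}) omits only $M=1$ and $M=2$. In these cases we cancel the elements (\ref{off}) only in part. Put $m=M+n$ and choose $p_n=w_{n+2}/w_n$ with $m/(m+2)\le p_n<1$. Since $R_n^2=(m+2)(m+3)/[m(m+1)]$, we have $R_n^2p_n>1$ and $R_n(1+p_n)/2>1$. The first inequality gives $v_n\ge1$, so the lower bound in Eq.~(\ref{v}) holds with $\kappa=1$. The second shows that
\[
\beta_n=l_n\big[\tfrac12g_{n+2}(1+p_n)-g_n\big]
\]
is positive. From $\zeta<1$ and $2|\psi_n\psi_{n+2}|\le|\psi_n|^2+|\psi_{n+2}|^2$ we get
\begin{equation}
J\ge\Gamma(N)w(N),\qquad \Gamma_n=l_n^2-\beta_n-\frac{l_{n-2}^2+\beta_{n-2}}{p_{n-2}} .
\end{equation}
To estimate $\beta_n$ we use $g_ng_{n+2}=\sqrt{q_m^2-1}<q_m$, where $q_m=m^2+3m+1$.

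For $M=2$ take $p_n=m/(m+2)$. Here $l_n^2=m(m-1)$ and $l_n/g_n<m/(m+1)$, so $\beta_n<m(m+1)/(m+2)$. This gives $\Gamma_0>1/2$, $\Gamma_1>18/5$, and $\Gamma_n>2-2/(m+2)$ for $n\ge2$.

For $M=1$ take $p_0=14/25$ and $p_n=(2m+1)/(2m+3)$ for $n\ge1$. Here $l_n=g_n$, so
\begin{equation}
\Gamma_n>2m(m+1)-\tfrac12q_m(1+p_n)-\tfrac12q_{m-2}(1+1/p_{n-2}),
\end{equation}
with the last term absent for $n<2$. For $n=0,1,2$ the right side is $1/10$, $18/7$ and $37/252$. For $n\ge3$ it is
\[
\frac12-\frac5{4(2m+3)}+\frac1{4(2m-3)}>\frac1{10}.
\]
Thus $\LL(V)\le-\gamma V$ holds for all $\eta$ with
\begin{equation}\label{rates}
\gamma=\begin{cases}d!,& M\ge d^2-d+1,\\ 1/2,& d=2,\ M=2,\\ 1/10,& d=2,\ M=1.\end{cases}
\end{equation}

It remains to compare $V$ with $1-P$. Represent $|n\rangle$ by the function $\sqrt{b_n}\,z^n$ on the unit disc. The Fock space becomes the Hardy space for $M=1$, and the Bergman space with weight $(1-|z|^2)^{M-2}$ for $M\ge2$. The operator $A^\dagger$ becomes multiplication by $z$. It is bounded below by $M^{-1/2}$, because $AA^\dagger=(N+1)/(M+N)\ge1/M$.

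For a disc automorphism $\chi$, the unitary su(1,1) action $f\mapsto(\chi')^{M/2}f\circ\chi$ turns multiplication by $z$ into multiplication by $\chi$. The latter therefore has the same lower bound. Now $T^\dagger$ is multiplication by
\begin{equation}
z^d-\zeta=(1-\zeta z^d)\prod_{k=0}^{d-1}\frac{z-\eta\omega^k}{1-\eta\omega^{-k}z},
\end{equation}
and $|1-\zeta z^d|\ge1-\zeta$. Hence $TT^\dagger\ge(1-\zeta)^2M^{-d}$. The operator $T^\dagger T$ has the same non-zero spectrum, and its kernel is the range of $P$. We conclude that
\begin{equation}\label{gap}
V\ge\frac{(1-\zeta)^2}{\kappa M^d}\,(1-P).
\end{equation}

\section{Dissipative generation of the superposition states}

Coupling the field to a rapidly decaying two-level system through $L\sigma_++L^\dagger\sigma_-$ leads, in the adiabatic limit [8,12], to
\begin{equation}\label{me}
\dot\rho=L\rho L^\dagger-\tfrac12\{H,\rho\},\qquad H=L^\dagger L .
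\end{equation}
We take this equation as our model, with $L$ from Eq.~(\ref{L}) and time in units of the inverse engineered rate. Since $L$ is unbounded, we must justify the passage from matrix inequalities to the dynamics. We do so by the method of [15,16].

The diagonal elements of $H$ grow as $(1+\zeta^2)n^d$, and its two off-diagonals as $-\zeta n^d$. The off-diagonal part thus has relative bound at most $2\zeta/(1+\zeta^2)<1$. By the Kato--Rellich theorem $H$ is self-adjoint on $D(N^d)$, with form domain $D(N^{d/2})$. Put $K_t=e^{-tH/2}$. The minimal solution of Eq.~(\ref{me}) is the positive, trace-norm contractive semigroup [15]
\begin{equation}\label{jump}
\rho_t=\sum_{k\ge0}\rho_t^{(k)},\quad \rho_t^{(0)}=K_t\rho_0K_t,\quad
\rho^{(k+1)}_t=\int_0^tK_{t-\tau}L\rho_\tau^{(k)}L^\dagger K_{t-\tau}\,d\tau .
\end{equation}

Let $Y$ and $W$ be non-negative band matrices with entries $O(n^d)$, and write $Y[\psi]=\langle\psi|Y|\psi\rangle$. Suppose that $\LL(Y)\le bY-W$ on finite vectors, for a real number $b$. By continuity this inequality extends, as one between quadratic forms, to $D(N^d)$. For $\psi\in D(N^{d/2})$ and $\tau>0$, we have $K_\tau\psi\in D(N^d)$ and $LK_\tau\psi\in D(N^{d/2})$. Differentiating $e^{-b\tau}Y[K_\tau\psi]$ and integrating gives
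\begin{equation}
e^{-bt}Y[K_t\psi]+\int_0^te^{-b\tau}\big(W[K_\tau\psi]+Y[LK_\tau\psi]\big)d\tau\le Y[\psi].
\end{equation}
Apply the same inequality to $LK_\tau\psi$ over the remaining time $t-\tau$, and repeat. Each step produces one more term of Eq.~(\ref{jump}) and leaves a non-negative remainder. Consequently
\begin{equation}\label{super}
e^{-bt}\Tr(Y\rho_t)+\int_0^te^{-b\tau}\Tr(W\rho_\tau)\,d\tau\le\Tr(Y\rho_0)
\end{equation}
whenever $\Tr(N^d\rho_0)<\infty$. For bounded $Y$ and $W=0$, this extends to all $\rho_0$ by density.

We first show that no probability is lost. Estimating the off-diagonal terms as before,
\begin{align}
\LL(N)&=-d\,a^{\dagger d}a^d+\frac{d\zeta}2\big(ga^d+a^{\dagger d}g\big)\nonumber\\
&\le\sum_n\Big[-d\,l_{n-d}^2+\frac{d\zeta}2(g_nl_n+g_{n-d}l_{n-d})\Big]|n\rangle\langle n| .\label{N}
\end{align}
The bracket is $-d(1-\zeta)n^d+O(n^{d-1})$. So Eq.~(\ref{super}) applies with $Y=N+1$ and $W$ a positive multiple of $(N+1)^d$. It shows that $\sum_k\int_0^t\Tr(H\rho^{(k)}_\tau)d\tau$ converges. Eq.~(\ref{jump}) gives
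\[
1-\sum_{i\le k}\Tr\rho_t^{(i)}=\int_0^t\Tr(H\rho_\tau^{(k)})\,d\tau ,
\]
and the right side tends to zero as $k\to\infty$. Hence $\Tr\rho_t=1$, and by density this holds for every initial state.

Now take $Y=V$, $W=0$ and $b=-\gamma$. With Eq.~(\ref{gap}), the population $\epsilon(t)=1-\Tr(P\rho_t)$ outside the superposition states obeys
\begin{equation}\label{gen}
\epsilon(t)\le\frac{\kappa M^d}{(1-\eta^d)^2}\,\Tr(V\rho_0)\,e^{-\gamma t}
\end{equation}
in all the cases of Eq.~(\ref{rates}), provided $\Tr(N^d\rho_0)<\infty$. Under condition (\ref{cond}) we have $V\le(1+\zeta)^2$, and the proviso is not needed. This gives our main result.

{\em For $d\ge2$, $M\ge d^2-d+1$, $0\le\eta<1$ and every initial state,}
\begin{equation}\label{main}
1-\Tr(P\rho_t)\le\kappa M^d\Big(\frac{1+\eta^d}{1-\eta^d}\Big)^2e^{-d!\,t},
\end{equation}
{\em where $\kappa$ depends only on $M$ and $d$.} The exponent cannot be increased in a bound valid for all $\eta$: at $\eta=0$, the initial state $|d\rangle$ has $\epsilon(t)=e^{-d!\,t}$.

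The state itself converges. The operator $P\rho_tP$ is stationary, and $\|\rho_t-P\rho_tP\|_1\le2\sqrt{\epsilon(t)}$ by the Cauchy--Schwarz inequality. Contractivity then gives $\|\rho_{t'}-\rho_t\|_1\le4\sqrt{\epsilon(t)}$ for $t'\ge t$. So $\rho_t$ tends to a state supported on the range of $P$.

The photon number modulo $d$ is conserved. An initial state supported on the class $j$ therefore tends to the pure state $|\Psi_j\rangle$, with fidelity $F=1-\epsilon$. For $\rho_0=|j\rangle\langle j|$ with $j<d$, we have $\Tr(V\rho_0)=\zeta^2$. Let $d=2$, and let $\bar n=M\eta^2/(1-\eta^2)$ be the mean photon number of the NBS. Eq.~(\ref{gen}) then shows that {\em for every $M$, the vacuum evolves into the even NBS and the one-photon state into the odd NBS, with}
\begin{equation}\label{fid}
1-F(t)\le\kappa\,\bar n^2e^{-\gamma t}.
\end{equation}
{\em For $M\ge3$ the right side is at most $3\bar n^2e^{-2t}$.} A time of order $\ln\bar n$ is sufficient.

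A time of this order is also necessary for this reservoir. Insert $l_n\le n+\frac32$ and $g_n\le M+n+\frac12$ into Eq.~(\ref{N}). The bracket is at most $(2M+2)n+M+\frac32$ for $n\ge2$, and at most $(M+n+\frac12)(n+\frac32)$ for $n=0,1$. Hence $\LL(N+1)\le(2M+2)(N+1)$, and for the two initial states
\begin{equation}
\Tr[(N+1)\rho_t]\le2e^{(2M+2)t}.
\end{equation}

Let $x\ge1/3$, so that $Z\ge\frac12(1-x)^{-M}$, and put $n_0=\lfloor1/[16(1-x)]\rfloor$. In either target state the probability of $N<n_0$ is at most
\[
4(1-x)^M\sum_{n<n_0}b_n\le4[n_0(1-x)]^M\le\tfrac14 .
\]
If $F\ge3/4$, the trace distance to the target is at most $1/2$. Then $N\ge n_0$ has probability at least $1/4$ in $\rho_t$, and $\Tr[(N+1)\rho_t]\ge1/[64(1-x)]$. Thus $F\ge3/4$ requires
\begin{equation}
t\ge\frac1{2M+2}\,\ln\frac1{128(1-\eta^2)},
\end{equation}
a bound that is trivially true for $x<1/3$. At fixed $M$, the generation time is therefore of exact order $\ln\bar n$ as $\eta\to1$.

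\section{Summary}

We have classified the antibunching and squeezing of superpositions of two NBSs for all $M$, $\eta$ and $\phi$. Antibunching of each order has the exact phase threshold (\ref{anti}) and a single amplitude threshold. Squeezing fails on at most one interval of $\eta$, which opens at $-\cos\phi=s_*\sim M^{-1/2}$, and it becomes perfect as $\eta\to1$.

The weight (\ref{w}) extends the Lyapunov method of [11] to drives that depend on the photon number. For NBSs with $M\ge d^2-d+1$, it gives convergence from every initial state at the rate $d!$, the best rate that holds for all $\eta$. For every $M$, the even and odd NBSs are generated in logarithmic time, with no measurement and no NBS as input. By Eq.~(\ref{perfect}), these states can be squeezed as strongly as desired.

The rates for $M=1,2$ are not claimed to be optimal, and $d\ge3$ with $M<d^2-d+1$ is not covered. Superpositions with other relative phases are stationary under Eq.~(\ref{me}), but it does not produce them from a Fock state.

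\section*{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item D. Stoler, B. E. A. Saleh and M. C. Teich, Opt. Acta {\bf 32} (1985) 345.
\item A. Joshi and S. V. Lawande, Opt. Commun. {\bf 70} (1989) 21.
\item G. S. Agarwal, Phys. Rev. A {\bf 45} (1992) 1787.
\item H.-C. Fu and R. Sasaki, arXiv:quant-ph/9610024.
\item M. C. de Freitas and V. V. Dodonov, arXiv:2211.06256.
\item A. Joshi and A.-S. F. Obada, J. Phys. A {\bf 30} (1997) 81.
\item X.-G. Wang and H.-C. Fu, arXiv:quant-ph/9910098.
\item J. F. Poyatos, J. I. Cirac and P. Zoller, Phys. Rev. Lett. {\bf 77} (1996) 4728.
\item R. L. de Matos Filho and W. Vogel, Phys. Rev. Lett. {\bf 76} (1996) 608; Phys. Rev. A {\bf 54} (1996) 4560.
\item M. Mirrahimi et al., New J. Phys. {\bf 16} (2014) 045014.
\item R. Azouit, A. Sarlette and P. Rouchon, arXiv:1511.03898.
\item I. Rojkov, M. Simoni, E. Zapusek, F. Reiter and J. Home, arXiv:2407.18087.
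\item C. T. Lee, Phys. Rev. A {\bf 41} (1990) 1721.
\item X.-M. Liu, J. Phys. A {\bf 32} (1999) 8685.
\item E. B. Davies, Rep. Math. Phys. {\bf 11} (1977) 169.
\item A. M. Chebotarev and F. Fagnola, J. Funct. Anal. {\bf 153} (1998) 382.
\end{enumerate}

\end{document}
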